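\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pp}{\mathsf{P}}
\newcommand{\gen}{\mathbb{A}}
\newcommand{\genP}{\widetilde{\mathbb{A}}}

\begin{document}

\title[Generators of $q$-Meixner processes]{A short derivation of the
infinitesimal generators of $q$-Meixner processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Bryc and Weso\l owski that
represents the weak infinitesimal generator of a $q$-Meixner process as a
singular integral. The proof rests on one observation: once a transition
probability is weighted by the square of the increment, the divided
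differences of its orthogonal polynomials of degree two or more have mean zero.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the $q$-Meixner processes, a family of non-homogeneous
Markov processes constructed by Bryc and Weso\l owski \cite{BW05}. Fix
$\theta\in\RR$, $\tau\ge0$ and $-1<q<1$, and write
$[n]_q=1+q+\dots+q^{n-1}$, with $[0]_q=0$. For $x\in\RR$ and $0\le s\le t$,
define monic polynomials $Q_n=Q_n(y|x,s,t)$ in $y$ by $Q_0=1$, $Q_1=y-x$ and
\begin{multline}\label{Q-rec}
yQ_n=Q_{n+1}+(\theta[n]_q+xq^n)Q_n\\
+(t-sq^{n-1}+\tau[n-1]_q)[n]_q\,Q_{n-1},\qquad n\ge1.
\end{multline}
For $s<t$, the transition probability $P_{s,t}(x,dy)$ of the process is the
\emph{orthogonality measure} of these polynomials. This means that it is the
probability measure, with all moments finite, under which $Q_mQ_n$ has
integral zero whenever $m\ne n$.

The family contains the classical versions of the free Meixner processes
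($q=0$) and of the $q$-Brownian motion of \cite{BKS97} ($\theta=\tau=0$).
Their generators were found by Bryc \cite{Bryc10} and by Anshelevich
\cite{Ansh13}, respectively. The general case is the main theorem of
\cite{BW14}, and the method of that paper was carried over to the bi-Poisson
process in \cite{BW17}. A second, algebraic method was introduced in
\cite{BW15}. Weso\l owski and Zi\k{e}ba \cite{WZ24} developed it to cover a
larger class of quadratic harnesses, which includes the $q$-Meixner processes.
Our purpose is to prove the theorem of \cite{BW14} directly from
\eqref{Q-rec}.

\subsection{Infinitesimal generators}
Put $\pp_{s,t}f(x)=\int f(y)P_{s,t}(x,dy)$ and consider the pointwise limits
\begin{equation}\label{gen-def}
\gen_t^-f=\lim_{h\to0^+}\frac{\pp_{t-h,t}f-f}{h},\qquad
\gen_t^+f=\lim_{h\to0^+}\frac{\pp_{t,t+h}f-f}{h}.
\end{equation}
Throughout, $t>0$ in the first limit and $t\ge0$ in the second. These are the
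\emph{weak left and right infinitesimal generators}. A bounded continuous
function $f$ belongs to the domain $\mathcal D_t^\pm$ if the corresponding
limit exists at every point and the quotients are bounded in the supremum
norm. When $f$ is a polynomial only pointwise convergence is required, and the
limits are denoted by $\genP_t^\pm f$.

For $x\in\RR$ and $t\ge0$, define monic polynomials $W_n=W_n(y;x,t)$ by
$W_{-1}=0$, $W_0=1$ and
\begin{multline}\label{W-rec}
yW_n=W_{n+1}+(\theta[n+1]_q+xq^{n+1})W_n\\
+((1-q)t+\tau)[n]_q[n+1]_q\,W_{n-1},\qquad n\ge0,
\end{multline}
and denote their orthogonality measure by $\nu_{x,t}(dy)$. (For $t=\tau=0$ it
is the point mass at $\theta+qx$.) The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BW14}}]\label{T-gen}
Let $\theta\in\RR$, $\tau\ge0$ and $-1<q<1$.
\begin{enumerate}
\item If $f\in C^2(\RR)$ and both $f$ and $f''$ are bounded, then
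$f\in\mathcal D_t^\pm$, and for all $x\in\RR$,
\begin{multline}\label{gen-C2}
\gen_t^\pm f(x)=\frac12f''(x)\,\nu_{x,t}(\{x\})\\
+\int_{\RR\setminus\{x\}}
\left(\frac{\partial}{\partial x}\frac{f(y)-f(x)}{y-x}\right)\nu_{x,t}(dy).
\end{multline}
\item If $f$ is a polynomial, then both limits \eqref{gen-def} exist, and for
all $x\in\RR$,
\begin{equation}\label{gen-poly}
\genP_t^\pm f(x)=\int_\RR
\left(\frac{\partial}{\partial x}\frac{f(y)-f(x)}{y-x}\right)\nu_{x,t}(dy).
\end{equation}
This integral equals the right hand side of \eqref{gen-C2}.
\end{enumerate}
\end{theorem}

Both parts will come from one limit theorem. Its weak convergence statement,
with $s$ or $t$ held fixed, is \cite[Theorem 1.4]{BW14}.

\begin{theorem}\label{T-conv}
Fix $x\in\RR$ and $r\ge0$. For $0\le s<t$,
\begin{equation}\label{mu}
\mu_{x,s,t}(dy)=\frac{(y-x)^2}{t-s}\,P_{s,t}(x,dy)
\end{equation}
is a probability measure. As $(s,t)\to(r,r)$, every moment of $\mu_{x,s,t}$
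tends to the corresponding moment of $\nu_{x,r}$, and
$\mu_{x,s,t}\to\nu_{x,r}$ weakly.
\end{theorem}

In \cite{BW14} the limit theorem is a consequence of Theorem \ref{T-gen}(ii),
and the work lies in proving the latter. The generator is first evaluated on
the martingale polynomials of \cite[Proposition 3.3]{BW05}. Its commutator
with multiplication by $x$ is then identified by an induction based on the
$q$-binomial expansions of \cite[Lemma 3.1]{BW05}. Another induction recovers
the generator, and a second commutator yields the limit theorem. The proof in
\cite{WZ24} finds the first commutator by solving a $q$-commutation equation
in an algebra of sequences of polynomials.

We go in the opposite direction. Section \ref{S-conv} proves Theorem
\ref{T-conv} from the orthogonality of $Q_1$ to the other $Q_n$, and Section
\ref{S-gen} deduces both parts of Theorem \ref{T-gen} from Taylor's formula.
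We need no martingale polynomials, $q$-binomial identities or commutators, and
we do not use the Chapman--Kolmogorov equations. The new step is identity
\eqref{key}, which we have not seen used for this purpose. The measures
\eqref{mu}, the two computations in Proposition \ref{P-basic}, and the use of
Taylor's formula are all taken from \cite{BW14}; we include their proofs.

\subsection{Some preliminary observations}\label{S-prelim}
We quote two textbook facts. The first is needed only to define
$P_{s,t}(x,dy)$ and $\nu_{x,t}$.

\smallskip
\emph{Favard's theorem} (see \cite[Section 2.5]{Ismail}). Let $p_{-1}=0$,
$p_0=1$ and $yp_n=p_{n+1}+b_np_n+\lambda_np_{n-1}$, with $b_n\in\RR$ and
$\lambda_n\ge0$. Then $(p_n)$ has an orthogonality measure. If $(b_n)$ and
$(\lambda_n)$ are bounded, as they are in \eqref{Q-rec} and \eqref{W-rec},
this measure is unique and has compact support. (If $\lambda_N=0$ for some
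$N\ge1$, it is carried by the zeros of $p_N$.)

\smallskip
\emph{The method of moments} \cite[Theorems 30.1 and 30.2]{Bill}. If a
probability measure $\nu$ is determined by its moments, and all moments of
probability measures $\mu_j$ converge to those of $\nu$, then $\mu_j\to\nu$
weakly. A probability measure with compact support is determined by its
moments.

\smallskip
Next we read off two properties from the recurrence.

\begin{proposition}\label{P-basic}
Let $x\in\RR$.
\begin{enumerate}
\item For $0\le s<t$,
\[
\int(y-x)P_{s,t}(x,dy)=0,\qquad \int(y-x)^2P_{s,t}(x,dy)=t-s.
\]
\item For $r\ge0$ and $n\ge0$, we have $Q_{n+1}(y|x,r,r)=(y-x)W_n(y;x,r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Both $Q_1=y-x$ and $Q_2$ have integral zero, and \eqref{Q-rec} with $n=1$
reads $(y-x)^2=Q_2+(\theta+qx-x)Q_1+t-s$.

(ii) In \eqref{Q-rec}, put $s=t=r$ and replace $n$ by $n+1$. Since
$r-rq^n=(1-q)r[n]_q$, the coefficients become those of \eqref{W-rec}. The last
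coefficient vanishes at $n=0$, so a solution of \eqref{W-rec} is determined by
its term of index $0$. For both sides of the claimed identity this term is
$y-x$.
\end{proof}

\section{Proof of Theorem \ref{T-conv}}\label{S-conv}

By Proposition \ref{P-basic}(i), $\mu_{x,s,t}$ is a probability measure. For
$n\ge1$ and $0\le s\le t$, consider the divided difference
\begin{align*}
R_n(y;s,t)&=\frac{Q_{n+1}(y|x,s,t)-Q_{n+1}(x|x,s,t)}{y-x}\\
&=y^n+\sum_{k=0}^{n-1}c_{n,k}(s,t)\,y^k.
\end{align*}
By \eqref{Q-rec}, the coefficients of $Q_{n+1}$ are polynomials in $s,t$, and
hence so are the $c_{n,k}$.

Under $P_{s,t}(x,dy)$, the polynomial $Q_1=y-x$ is orthogonal both to
$Q_{n+1}$ and to the constants. So for $s<t$, omitting the parameters of the
$Q$'s,
\begin{multline}\label{key}
\int R_n(y;s,t)\,\mu_{x,s,t}(dy)\\
=\frac1{t-s}\int Q_1(y)\bigl(Q_{n+1}(y)-Q_{n+1}(x)\bigr)P_{s,t}(x,dy)=0.
\end{multline}
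Proposition \ref{P-basic}(ii) gives $R_n(y;r,r)=W_n(y;x,r)$, which is
orthogonal to $W_0=1$ under $\nu_{x,r}$. Thus
\begin{equation}\label{key-limit}
\int R_n(y;r,r)\,\nu_{x,r}(dy)=0.
\end{equation}

Let $m_n(s,t)$ and $m_n$ be the $n$-th moments of $\mu_{x,s,t}$ and
$\nu_{x,r}$. Then $m_0(s,t)=m_0=1$, and \eqref{key} and \eqref{key-limit} say
that for $n\ge1$,
\[
m_n(s,t)=-\sum_{k=0}^{n-1}c_{n,k}(s,t)\,m_k(s,t),\qquad
m_n=-\sum_{k=0}^{n-1}c_{n,k}(r,r)\,m_k.
\]
The $c_{n,k}$ are continuous, so by induction on $n$ we get $m_n(s,t)\to m_n$
as $(s,t)\to(r,r)$. Since $\nu_{x,r}$ has compact support, the method of
moments gives weak convergence. \qed

\section{Proof of Theorem \ref{T-gen}}\label{S-gen}

For $f\in C^2(\RR)$ and $x\in\RR$, Taylor's formula reads
\begin{equation}\label{Taylor}
f(y)-f(x)=f'(x)(y-x)+(y-x)^2\varphi_x(y),
\end{equation}
where
\[
\varphi_x(y)=\int_0^1(1-u)\,f''\bigl(x+u(y-x)\bigr)\,du.
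\]
The function $\varphi_x$ is continuous, $\varphi_x(x)=\frac12f''(x)$, and for
$y\ne x$,
\begin{equation}\label{phi}
\varphi_x(y)=\frac{f(y)-f(x)-f'(x)(y-x)}{(y-x)^2}
=\frac{\partial}{\partial x}\frac{f(y)-f(x)}{y-x}.
\end{equation}
In case (i) we have $|\varphi_x|\le\frac12\|f''\|_\infty$. In case (ii) all
members of \eqref{phi} are polynomials in $y$, so the identity extends to
$y=x$. Hence the right hand sides of \eqref{gen-C2} and \eqref{gen-poly} are
both equal to $\int\varphi_x\,d\nu_{x,t}$.

Integrate \eqref{Taylor} with respect to $P_{s,t}(x,dy)$. The linear term
drops out by Proposition \ref{P-basic}(i), and we are left with
\begin{equation}\label{quotient}
\frac{\pp_{s,t}f(x)-f(x)}{t-s}=\int\varphi_x(y)\,\mu_{x,s,t}(dy).
\end{equation}
By Theorem \ref{T-conv}, this tends to $\int\varphi_x\,d\nu_{x,r}$ as
$(s,t)\to(r,r)$. Here we use weak convergence in case (i) and convergence of
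moments in case (ii). The choices $(s,t)=(r-h,r)$ and $(s,t)=(r,r+h)$ give the
formulas for the left and the right generator at time $r$.

Finally, in case (i) the right hand side of \eqref{quotient} is at most
$\frac12\|f''\|_\infty$ in absolute value for all $x$, $s$ and $t$, because
$\mu_{x,s,t}$ is a probability measure. Therefore $f\in\mathcal D_r^\pm$. \qed

\begin{remark}
The same proofs cover the endpoints $q=\pm1$, which are discussed separately
in \cite[Remarks 1.2 and 1.3]{BW14}. Indeed, we never divided by $[n]_q$, and
$|q|<1$ served only to ensure that the orthogonality measures are determined
by their moments. For $q=-1$ the coefficients of \eqref{Q-rec} and
\eqref{W-rec} are still bounded. For $q=1$, in the notation of Section
\ref{S-prelim}, each recurrence has either $\lambda_1=0$ or
$0<\lambda_n=O(n^2)$. In the first case the measure is a point mass. In the
second it is determined by its moments by Carleman's criterion
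$\sum_n\lambda_n^{-1/2}=\infty$; see \cite{Akh}.
\end{remark}

\end{document}
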